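\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\WS}{\mathcal{N}\mathcal{S}}
\newcommand{\WA}{\mathcal{N}\mathcal{A}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\frakg}{\mathfrak{g}}
\renewcommand{\epsilon}{\varepsilon}

\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\calA{\mathcal{A}}
\def\calF{\mathcal{F}}
\def\calN{\mathcal{N}}
\def\calP{\mathcal{P}}
\def\calQ{\mathcal{Q}}
\def\calS{\mathcal{S}}
\def\calV{\mathcal{V}}
\def\calW{\mathcal{W}}
\def\calZ{\mathcal{Z}}
\def\lcro{\mathopen{[\![}}
\def\rcro{\mathclose{]\!]}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\title{A short proof of the structured Gerstenhaber theorem for orthogonal and symplectic Lie algebras}
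\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a non-degenerate symmetric (respectively, alternating) bilinear form $b$ in characteristic other than $2$.
De Seguins Pazzis has classified the linear spaces of nilpotent $b$-alternating (respectively, $b$-symmetric) endomorphisms
of greatest dimension, over fields that are large enough compared with the Witt index of $b$.
We give a short proof of this classification, under the same hypotheses.
A single argument covers both kinds of forms and all Witt indices:
by differentiating a triangularization of the generic matrix of such a space, we show that the space is a Lie algebra,
and Engel's theorem finishes the proof.
The same argument gives Gerstenhaber's original theorem.
\end{abstract}

\vskip 2mm
\noindent
\emph{AMS Classification:} 15A30, 15A63, 17B08.

\vskip 2mm
\noindent
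\emph{Keywords:} Nilpotent matrices, Bilinear forms, Witt index, Generic matrix, Engel's theorem, Gerstenhaber theorem.

\section{Introduction}

\subsection{Notation}

Let $\F$ be a field. Its characteristic is arbitrary in Sections \ref{generalsection} and \ref{classicalsection}, and differs from $2$ elsewhere.
We write $\Mat_n(\F)$ for the algebra of $n$ by $n$ matrices, and $[x,y]:=xy-yx$.
A space of matrices or endomorphisms is \textbf{nilpotent} if each of its elements is nilpotent, and it is a \textbf{Lie subalgebra}
if it is closed under the bracket. The \textbf{trace form} is the symmetric bilinear form $(x,y)\mapsto \tr(xy)$.

Let $V$ be an $n$-dimensional vector space over $\F$, and $b$ be a non-degenerate bilinear form on $V$, either symmetric or alternating.
The \textbf{Witt index} $\nu$ of $b$ is the greatest dimension of a subspace on which $b$ vanishes identically, and $b$ is
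\textbf{non-isotropic} if $\nu=0$.
By a \textbf{maximal singular flag} we mean a chain $\calF=(F_0\subset F_1\subset\cdots\subset F_\nu)$ of subspaces of $V$
such that $\dim F_i=i$ for all $i$ and $b$ vanishes on $F_\nu\times F_\nu$
(in \cite{dSP2} this is called a maximal partially complete $b$-singular flag).

We follow \cite{dSP1,dSP2} in writing $\calS_b$ (respectively, $\calA_b$) for the space of \textbf{$b$-symmetric} (respectively, \textbf{$b$-alternating})
endomorphisms, that is, of those $w\in\End(V)$ for which $(x,y)\mapsto b(x,w(y))$ is symmetric (respectively, alternating).
The nilpotent elements of $\calS_b$ (respectively, of $\calA_b$) that stabilize every subspace in $\calF$ form a set denoted by
$\WS_{b,\calF}$ (respectively, $\WA_{b,\calF}$).

\subsection{The problem}

Gerstenhaber \cite{Gerstenhaber1} showed that if $|\F|\geq n$, then a nilpotent linear subspace of $\Mat_n(\F)$ has dimension at most $\binom{n}{2}$,
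with equality only for the conjugates of the space of strictly upper-triangular matrices.
The structured Gerstenhaber problem asks for the analogous statements inside $\calS_b$ and $\calA_b$.

Extending work of Meshulam and Radwan \cite{MR}, de Seguins Pazzis \cite{dSP1} found that the greatest dimension of a nilpotent subspace
is $\nu(n-\nu)$ in $\calS_b$ and $\nu(n-\nu-1)$ in $\calA_b$.
He also settled the case of equality in $\calS_b$ for symmetric $b$, and in $\calA_b$ for alternating $b$.
In these two situations the ambient space is closed under squaring, so that the method of Mathes, Omladi\v{c} and Radjavi \cite{MOR} applies.
The other two situations are the subject of \cite{dSP2}, whose main results are the following.

\begin{theo}[de Seguins Pazzis \cite{dSP2}]\label{alttheo}
Suppose that $b$ is symmetric and that $|\F|\geq\min(n,2\nu+1)$.
Every nilpotent linear subspace of $\calA_b$ of dimension $\nu(n-\nu-1)$ equals $\WA_{b,\calF}$ for some maximal singular flag $\calF$.
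\end{theo}

\begin{theo}[de Seguins Pazzis \cite{dSP2}]\label{symtheo}
Suppose that $b$ is alternating, so that $n=2\nu$, and that $|\F|\geq n$.
Every nilpotent linear subspace of $\calS_b$ of dimension $\nu(n-\nu)$ equals $\WS_{b,\calF}$ for some maximal singular flag $\calF$.
\end{theo}

In \cite{dSP2} the two theorems are proved separately, by induction on $n$, using a criterion for the existence of a common null vector.
For Theorem \ref{alttheo}, the argument also needs a theorem from \cite{dSP1} on stability under cubes,
the description of the indecomposable nilpotent elements of $\calA_b$, and a discussion of several possible Jordan types.
Over algebraically closed fields, both statements follow from a theorem of Draisma, Kraft and Kuttler \cite{DKK}, which rests on the theory of algebraic groups.
As explained in \cite{dSP2}, this covers the case $\nu=\lfloor n/2\rfloor$ by extension of scalars, but not the smaller Witt indices.

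Our purpose is to give one short proof of both theorems. It involves no Jordan forms and no discussion of cases, and it uses no result from \cite{dSP1,dSP2,DKK}.
Besides the Witt decomposition and basic facts on polynomial rings and principal ideal domains, we need only the following classical theorem,
which is valid over every field (see \cite[\S 3.3]{Humphreys}).

\begin{theo}[Engel]
If a Lie subalgebra of $\End(V)$ consists of nilpotent endomorphisms, then there is a basis of $V$ in which all its elements are strictly upper-triangular.
\end{theo}

\subsection{Strategy, and structure of the article}

In both theorems the ambient space is a Lie algebra $\frakg$.
Let $\calV\subset\frakg$ be a nilpotent subspace, and $u$ be its generic matrix. We work over the field of rational functions in which $u$ has its entries.
The main step (Lemma \ref{isotropylemma}) is to write every element of $\calV$ as $[a,u]$ with $a$ trace-orthogonal to $\calV$.
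The relevant traces vanish because they are rational functions of degree $-1$ that have no poles.
A dimension count then shows that $2\dim\calV\leq\dim[\frakg,u]$, and that equality forces $\calV$ to be a Lie subalgebra.
Finally, a look at the block shape of $u$ shows that equality does hold when $\calV$ has the critical dimension.

The proof is elementary, but its motivation is geometric, and the underlying ideas have a history.
The number $\dim[\frakg,u]$ plays the role of the dimension of the orbit of $u$.
The bound by half that dimension goes back to Gerstenhaber \cite{Gerstenhaber4} for matrices.
It was proved for complex semisimple Lie algebras by Panyushev and Yakimova \cite{PY}, who also described the spaces that attain it and are stable under a Borel subgroup.
Lemma \ref{isotropylemma} says that $\calV$ is isotropic for the Kirillov--Kostant--Souriau form of the orbit.
The absence of poles is a matrix version of the known fact that this form extends to a resolution of the orbit closure (see Panyushev \cite{Panyushev}).
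Over the complex numbers, Kwon \cite{Kwon} has recently used such an extension to prove a closely related isotropy property of the families of lines on projectivized nilpotent orbit closures.
The link between Lagrangian subspaces and subalgebras is familiar from the theory of polarizations.
Lastly, trace orthogonality is the basic tool of \cite{MOR}, and the passage to a purely transcendental extension already appears in \cite{dSP2}.

Section \ref{generalsection} contains the main argument, which does not involve $b$.
Section \ref{classicalsection} illustrates it on Gerstenhaber's theorem.
Section \ref{formsection} proves the few standard facts on $b$ that we need (compare \cite{dSP1,dSP2}),
and Section \ref{proofsection} deduces Theorems \ref{alttheo} and \ref{symtheo}.

\section{General results on spaces of nilpotent matrices}\label{generalsection}

\subsection{The generic matrix}

In this section, $\calV$ is a non-zero linear subspace of $\Mat_n(\F)$, with basis $(v_1,\dots,v_d)$.
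Let $R:=\F[t_1,\dots,t_d]$ be the polynomial ring and $\K$ be its fraction field. The \textbf{generic matrix} of $\calV$ is
$$u:=t_1v_1+\cdots+t_dv_d\in\Mat_n(R).$$
We write $\partial_j$ for the partial derivative with respect to $t_j$, applied to matrices entry by entry. Thus $\partial_ju=v_j$.
For a linear subspace $\mathcal{X}$ of $\Mat_n(\F)$, we write $\mathcal{X}_\K$ for its $\K$-linear span in $\Mat_n(\K)$, so that
$\dim_\K\mathcal{X}_\K=\dim_\F\mathcal{X}$.

\begin{lemma}\label{genericlemma}
Let $m$ be an integer with $1\leq m\leq|\F|$. If $v^m=0$ for all $v\in\calV$, then $u^m=0$.
\end{lemma}

\begin{proof}
The entries of $u^m$ are homogeneous of degree $m$, and the coefficient of $t_i^m$ in $u^m$ is $v_i^m=0$.
Hence these entries have degree less than $|\F|$ in each variable. Since they vanish on $\F^d$, they are zero.
\end{proof}

We shall often use the identity
\begin{equation}\label{invariance}
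\tr\bigl([x,u]\,y\bigr)=-\tr\bigl(x\,[y,u]\bigr) \qquad \text{for all $x,y$ in $\Mat_n(\K)$.}
\end{equation}

\subsection{The isotropy lemma}

\begin{lemma}[Isotropy Lemma]\label{isotropylemma}
Assume that $u$ is nilpotent, and let $i\in\lcro 1,d\rcro$. Then there exists $a\in\Mat_n(\K)$ such that
$$[a,u]=v_i \qquad\text{and}\qquad \tr(av_j)=0 \quad\text{for all $j\in\lcro 1,d\rcro$.}$$
\end{lemma}

\begin{proof}
Set $E_k:=\Ker u^k\subset\K^n$, so that $\{0\}=E_0\subset E_1\subset\cdots\subset E_n=\K^n$.
Let $\calQ$ be the space of all $q\in\Mat_n(\K)$ such that $qE_k\subset E_{k-1}$ for all $k\in\lcro 1,n\rcro$.
It contains $u$, and its elements are nilpotent.

\vskip 2mm
\noindent\textbf{Step 1.} \emph{If $c\in\Mat_n(\K)$ satisfies $[c,u]\in\calQ$, then $\tr(cq)=0$ for all $q\in\calQ$.}

If $c$ stabilizes $E_{k-1}$ and $x\in E_k$, then $ucx=cux-[c,u]x\in E_{k-1}$, and so $cx\in E_k$.
By induction, $c$ stabilizes every $E_k$. Hence $cq\in\calQ$ for all $q\in\calQ$, and in particular $\tr(cq)=0$.

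\vskip 2mm
For an irreducible polynomial $\pi\in R$, let $R_{(\pi)}\subset\K$ be the ring of fractions whose reduced denominator is not divisible by $\pi$.
It is a principal ideal domain, since each of its non-zero elements is a unit times a power of $\pi$.
By the quotient rule, it is stable under every $\partial_j$.

\vskip 2mm
\noindent\textbf{Step 2.} \emph{For every irreducible $\pi\in R$ and every $j\in\lcro 1,d\rcro$, one can write}
$$v_j=[a_j,u]+q_j \qquad\text{\emph{with $a_j,q_j$ in $\Mat_n(R_{(\pi)})$ and $q_j\in\calQ$.}}$$

The $R_{(\pi)}$-module $\Lambda_k:=E_k\cap R_{(\pi)}^n$ spans $E_k$ over $\K$.
Each quotient $\Lambda_k/\Lambda_{k-1}$ is finitely generated and torsion-free, and hence free.
By lifting bases of these quotients, we obtain a matrix $g\in\GL_n(R_{(\pi)})$ whose first $\dim E_k$ columns form a basis of $E_k$, for every $k$.
Then $g^{-1}\calQ g$ is the space of all strictly block upper-triangular matrices with certain block sizes, so it is stable under $\partial_j$.
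It follows that
$$a_j:=(\partial_jg)\,g^{-1} \qquad\text{and}\qquad q_j:=g\,\partial_j(g^{-1}ug)\,g^{-1}$$
have their entries in $R_{(\pi)}$, and that $q_j\in\calQ$.
As $\partial_j(g^{-1})=-g^{-1}(\partial_jg)g^{-1}$, the product rule gives $q_j=-a_ju+v_j+ua_j$, as required.

\vskip 2mm
\noindent\textbf{Step 3.} \emph{Construction of $a$.}

For any $\pi$, Steps 1 and 2 together with \eqref{invariance} show that
\begin{equation}\label{keyformula}
\tr(cv_j)=-\tr\bigl([c,u]\,a_j\bigr) \qquad\text{whenever $[c,u]\in\calQ$.}
\end{equation}
In particular (take $\pi=t_1$), the matrix $v_i$ is trace-orthogonal to the kernel of the endomorphism $c\mapsto[c,u]$ of $\Mat_n(\K)$.
By \eqref{invariance} and the rank theorem, the orthogonal complement of that kernel is the range of the same endomorphism.
After clearing denominators, we therefore have
$$[y,u]=f\,v_i \qquad\text{for some $y\in\Mat_n(R)$ and some non-zero $f\in R$.}$$
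The entries of $u$ are linear forms. Hence, by keeping only the terms of degree $e:=\deg f$ on both sides, we may assume that
$f$ is homogeneous of degree $e$ and that the entries of $y$ are homogeneous of degree $e-1$.
We set $a:=y/f$, so that $[a,u]=v_i$.

\vskip 2mm
\noindent\textbf{Step 4.} \emph{One has $\tr(av_j)=0$ for all $j$.}

Let $\pi\in R$ be irreducible, and take the corresponding decompositions from Step 2.
Then $[a-a_i,u]=q_i\in\calQ$, and \eqref{keyformula} applied to $c=a-a_i$ yields
$$\tr(av_j)=\tr(a_iv_j)-\tr(q_ia_j)\in R_{(\pi)}.$$
The left-hand side does not depend on $\pi$. Thus no irreducible polynomial divides its reduced denominator, which means that $\tr(av_j)\in R$.
In other words, $f$ divides $\tr(yv_j)$ in $R$. Since $\tr(yv_j)$ has degree less than $\deg f$, it is zero.
\end{proof}

\subsection{Application to stability under the Lie bracket}

\begin{prop}\label{bracketprop}
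Let $\frakg$ be a Lie subalgebra of $\Mat_n(\F)$ on which the trace form is non-degenerate.
Assume that $\calV\subset\frakg$ and that $u$ is nilpotent. Then
$$2\dim\calV\leq\dim_\K[\frakg_\K,u],$$
and if equality holds then $\calV$ is a Lie subalgebra of $\frakg$.
\end{prop}

\begin{proof}
The trace form is also non-degenerate on the Lie algebra $\frakg_\K$. Set $r:=\dim_\K[\frakg_\K,u]$,
$$\calW:=\{x\in\frakg_\K : \ \forall v\in\calV,\ \tr(xv)=0\} \quad\text{and}\quad \calZ:=\{x\in\frakg_\K : \ [x,u]=0\}.$$
Then $\dim_\K\calW=\dim\frakg-d$ and $\dim_\K\calZ=\dim\frakg-r$.

We first check that $\calV_\K\subset[\calW,u]$. Given $i$, take $a$ as in the Isotropy Lemma, and let $a'$ be the element of $\frakg_\K$
such that $\tr(a'x)=\tr(ax)$ for all $x\in\frakg_\K$. Then $a'\in\calW$. For all $x\in\frakg_\K$ we have $[x,u]\in\frakg_\K$, and so
$$\tr\bigl([a',u]\,x\bigr)=-\tr\bigl(a'[x,u]\bigr)=-\tr\bigl(a[x,u]\bigr)=\tr(v_ix).$$
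Since $[a',u]$ and $v_i$ both lie in $\frakg_\K$, they are equal. This proves the inclusion.

By \eqref{invariance}, the space $\calZ$ is trace-orthogonal to $[\frakg_\K,u]$, which includes $\calV$. Hence $\calZ\subset\calW$, and
$$d=\dim_\K\calV_\K\leq\dim_\K[\calW,u]=\dim_\K\calW-\dim_\K\calZ=r-d.$$

Suppose now that $r=2d$, so that $[\calW,u]=\calV_\K$, and fix $j$.
From $u\in\calZ\subset\calW$ we get $\sum_i t_i\tr(v_iv_j)=0$. Thus $\tr(v_iv_j)=0$ for all $i$, that is, $v_j\in\calW$. Therefore
$$\sum_{i=1}^d t_i\,[v_j,v_i]=[v_j,u]\in\calV_\K.$$
If $\varphi$ is a linear form on $\Mat_n(\F)$ that vanishes on $\calV$, then applying its $\K$-linear extension gives
$\sum_i t_i\,\varphi([v_j,v_i])=0$, whence $\varphi([v_j,v_i])=0$ for all $i$.
We conclude that $[v_j,v_i]\in\calV$ for all $i$ and $j$.
\end{proof}

\section{Gerstenhaber's theorem for fields with large cardinality}\label{classicalsection}

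This section is not needed later, but it displays the pattern of our proof in the simplest setting.
Let $\calV$ be a non-zero nilpotent subspace of $\Mat_n(\F)$, where $|\F|\geq n$.
By Lemma \ref{genericlemma}, its generic matrix $u$ is nilpotent, and hence similar over $\K$ to a strictly upper-triangular matrix $u'$.
The upper-triangular matrices have codimension $\binom{n}{2}$, and $x\mapsto[x,u']$ sends them to strictly upper-triangular ones.
Thus $\dim_\K[\Mat_n(\K),u]\leq 2\binom{n}{2}$.

Proposition \ref{bracketprop} with $\frakg=\Mat_n(\F)$ now gives $\dim\calV\leq\binom{n}{2}$.
In case of equality $\calV$ is a Lie subalgebra, and Engel's theorem shows that it is conjugate to the space of all strictly upper-triangular matrices.

\section{General results on $b$-symmetric and $b$-alternating endomorphisms}\label{formsection}

From now on $\F$ has characteristic other than $2$. To handle both theorems together, we set
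$$\frakg_b:=\bigl\{w\in\End(V) : \ \forall (x,y)\in V^2,\ b(w(x),y)=-b(x,w(y))\bigr\}.$$
For a maximal singular flag $\calF$, let $\calP_{b,\calF}$ be the space of all elements of $\frakg_b$ that stabilize $\calF$,
and $\calN_{b,\calF}$ be the set of nilpotent elements of $\calP_{b,\calF}$.
The following table relates these sets to the earlier notation, and defines two integers $\epsilon$ and $\delta$.
$$\begin{array}{l|c|c|c|c}
 & \frakg_b & \calN_{b,\calF} & \epsilon & \delta \\
\hline
\text{$b$ symmetric} & \calA_b & \WA_{b,\calF} & 1 & \nu(n-\nu-1) \\
\text{$b$ alternating} & \calS_b & \WS_{b,\calF} & -1 & \nu(n-\nu)
\end{array}$$

\subsection{Basic results}

\begin{lemma}\label{traceformlemma}
The space $\frakg_b$ is a Lie subalgebra of $\End(V)$ on which the trace form is non-degenerate.
\end{lemma}

\begin{proof}
Taking adjoints with respect to $b$ defines a trace-preserving involutive anti-automorphism $x\mapsto x^\star$ of $\End(V)$,
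and $\frakg_b=\{w : w^\star=-w\}$. This gives the first statement.
If $w\in\frakg_b$ is trace-orthogonal to $\frakg_b$, then $0=\tr\bigl(w(x-x^\star)\bigr)=2\tr(wx)$ for all $x\in\End(V)$, and so $w=0$.
\end{proof}

\begin{lemma}\label{flaglemma}
Let $\calV$ be a Lie subalgebra of $\frakg_b$ that consists of nilpotent endomorphisms. Then:
\begin{enumerate}[(a)]
\item if $\nu=0$, one has $\calV=\{0\}$;
\item in any case, $\calV\subset\calN_{b,\calF}$ for some maximal singular flag $\calF$.
\end{enumerate}
In particular, this applies to $\calV=\F w$ for every nilpotent $w\in\frakg_b$.
\end{lemma}

\begin{proof}
Suppose that $\calV\neq\{0\}$. By Engel's theorem, there is a non-zero product $w_1\cdots w_k$ of elements of $\calV$ whose length $k\geq 1$ is maximal.
Any non-zero vector $x$ in its range is annihilated by $\calV$.
Writing $x=w_1(y)$, we find $b(x,x)=-b(y,w_1(x))=0$. This proves (a).

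For (b), there is nothing to prove if $\nu=0$. If $\nu>0$, there is a non-zero vector $x$ with $b(x,x)=0$ that is annihilated by $\calV$:
we have just seen this if $\calV\neq\{0\}$, and it is obvious otherwise.
Then $\calV$ acts on $\{x\}^\bot/\F x$, on which $b$ induces a non-degenerate form of Witt index $\nu-1$.
By induction on $\nu$, it stabilizes a maximal singular flag of that quotient.
The inverse images of its members in $\{x\}^\bot$, preceded by $\{0\}$, form the required flag.
\end{proof}

\subsection{The stabilizer of a maximal singular flag}

\begin{lemma}\label{blocklemma}
Let $\calF$ be a maximal singular flag. Then $\calN_{b,\calF}$ is a linear subspace of dimension $\delta$, and $\calP_{b,\calF}$ has codimension $\delta$ in $\frakg_b$.
Moreover, every $w\in\calN_{b,\calF}$ satisfies $[\calP_{b,\calF},w]\subset\calN_{b,\calF}$ and $w^{2\nu+1}=0$.
\end{lemma}

\begin{proof}
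The Witt decomposition provides a basis of $V$ whose first $i$ vectors span $F_i$ for each $i\leq\nu$, and in which $b$ has the matrix $S$ below.
Here $P$ is a non-isotropic symmetric matrix of size $n-2\nu$, and it is absent if $\epsilon=-1$.
Solving $M^TS+SM=0$ shows that $\frakg_b$ is represented by the matrices $M$ of the following form:
$$S=\begin{bmatrix}
0 & 0 & I_\nu \\
0 & P & 0 \\
\epsilon I_\nu & 0 & 0
\end{bmatrix},
\qquad
M=\begin{bmatrix}
A & -(PC)^T & B \\
C' & D & C \\
B' & -(PC')^T & -A^T
\end{bmatrix},$$
where $A$, $C$, $C'$ are arbitrary, $B^T=-\epsilon B$, $(B')^T=-\epsilon B'$, and $PD$ is skew-symmetric.

Such a matrix stabilizes $\calF$ if and only if $A$ is upper-triangular, $C'=0$ and $B'=0$.
In that case, it is nilpotent if and only if $A$ and $D$ are nilpotent.
By Lemma \ref{flaglemma}(a) applied to $P$, this means that $A$ is strictly upper-triangular and $D=0$.
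Hence $\calN_{b,\calF}$ is a linear subspace, and both its dimension and the codimension of $\calP_{b,\calF}$ equal
$$\frac{\nu(\nu-1)}{2}+\nu(n-2\nu)+\frac{\nu(\nu-\epsilon)}{2}=\delta.$$

Let $w\in\calN_{b,\calF}$. For $x\in\calP_{b,\calF}$, the bracket $[x,w]$ lies in $\calP_{b,\calF}$, its $A$-block is strictly upper-triangular and its $D$-block is zero.
Thus $[x,w]\in\calN_{b,\calF}$.
Finally, the diagonal blocks of $w$ show that $w^\nu(V)\subset F_\nu^\bot$, $w(F_\nu^\bot)\subset F_\nu$ and $w^\nu(F_\nu)=\{0\}$.
\end{proof}

\begin{cor}\label{rankcor}
Every nilpotent $w\in\frakg_b$ satisfies $w^{2\nu+1}=0$ and $\dim[\frakg_b,w]\leq 2\delta$.
\end{cor}

\begin{proof}
By Lemma \ref{flaglemma}, we have $w\in\calN_{b,\calF}$ for some $\calF$. By Lemma \ref{blocklemma}, we have $w^{2\nu+1}=0$, and
$x\mapsto[x,w]$ maps a subspace of codimension $\delta$ in $\frakg_b$ into a space of dimension $\delta$.
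\end{proof}

\subsection{Extending scalars}

\begin{lemma}\label{wittlemma}
Let $\K=\F(t_1,\dots,t_d)$. The form $b_\K$ obtained from $b$ by extending scalars to $\K$ has Witt index $\nu$.
\end{lemma}

\begin{proof}
It is enough to show that the matrix $P$ above remains non-isotropic, and we may adjoin one indeterminate $t$ at a time.
If $X^TPX=0$ for a non-zero column $X$ over $\F(t)$, we can assume that $X$ is a polynomial in $t$.
Its leading coefficient is then a non-zero column $Y$ over $\F$ with $Y^TPY=0$, which is impossible.
\end{proof}

\section{Spaces with the maximal dimension}\label{proofsection}

\begin{proof}[Proof of Theorems \ref{alttheo} and \ref{symtheo}]
In both theorems we are given a nilpotent subspace $\calV$ of $\frakg_b$ of dimension $\delta$, and we have $|\F|\geq m:=\min(n,2\nu+1)$.
It suffices to prove that $\calV$ is a Lie subalgebra.
Indeed, Lemma \ref{flaglemma} then gives $\calV\subset\calN_{b,\calF}$ for some maximal singular flag $\calF$, and the two spaces have the same dimension by Lemma \ref{blocklemma}.

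We may assume that $\calV\neq\{0\}$ and $V=\F^n$. Let $u\in\Mat_n(\K)$ be the generic matrix of $\calV$.
Every $v\in\calV$ satisfies $v^n=0$, and also $v^{2\nu+1}=0$ by Corollary \ref{rankcor}. Thus $v^m=0$, and Lemma \ref{genericlemma} shows that $u$ is nilpotent.

Since $\frakg_b$ and $\frakg_{b_\K}$ are defined by the same linear equations, we have $(\frakg_b)_\K=\frakg_{b_\K}$.
By Lemma \ref{wittlemma}, the integer $\delta$ is the same for $b_\K$ as for $b$.
Applying Corollary \ref{rankcor} over $\K$ to $u$, we obtain
$$\dim_\K\bigl[(\frakg_b)_\K,u\bigr]\leq 2\delta=2\dim\calV.$$
By Lemma \ref{traceformlemma}, Proposition \ref{bracketprop} applies to $\frakg=\frakg_b$, and the last inequality places us in its case of equality.
Therefore $\calV$ is a Lie subalgebra.
\end{proof}

The cardinality of $\F$ was used only in Lemma \ref{genericlemma}. Hence the conclusions hold whenever the generic matrix of $\calV$ is nilpotent.
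It is conjectured in \cite{dSP1} that they hold over all fields of characteristic other than $2$; the present argument does not decide this for small finite fields.

\end{document}
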